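\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\vn}{\mathrm{VN}}
\newcommand{\osh}{\otimes_{\sigma\mathrm{h}}}
\newcommand{\oeh}{\otimes_{\mathrm{eh}}}

\begin{document}

\title{Invariant subspaces of completely bounded maps without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a locally compact quantum group. We characterise, through their symbols in $L^\infty(\G)\osh L^\infty(\G)$, all completely bounded $L^\infty(\G)'$-bimodule maps that leave $L^\infty(\hat\G)$ invariant. This removes the normality assumption from a theorem of Alaghmandan, Todorov and Turowska. Each such map is, uniquely, the sum of a covariant map and a map that vanishes on $L^\infty(\hat\G)$. The second summand can be non-zero, and the earlier criterion can fail to imply invariance, precisely when $\G$ is not discrete. The new criterion is stable under perturbations when $\G$ is amenable, but not for the free group.
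\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra on a Hilbert space $H$. By a theorem of E. G. Effros and A. Kishimoto \cite{ek}, every completely bounded $\M'$-bimodule map on $\B(H)$ has the form $\Phi_\chi$ for a unique element $\chi$ of the normal Haagerup tensor product $\M\osh\M$, called its \emph{symbol}. The normal maps are those with symbol in the extended Haagerup tensor product $\M\oeh\M$. We study how to decide from $\chi$ whether $\Phi_\chi$ preserves a second von Neumann algebra.

The model examples come from a locally compact group $G$. The normal $L^\infty(G)$-bimodule maps that preserve $\vn(G)$ correspond to Herz--Schur multipliers, and the normal $\vn(G)'$-bimodule maps that preserve $L^\infty(G)$ correspond to measures (see \cite{nrs}). M. Junge, M. Neufang and Z.-J. Ruan \cite{jnr} extended both descriptions to a locally compact quantum group $\G$ and its dual $\hat\G$. Non-normal maps arise just as naturally, for instance from invariant means. Those studied in \cite{hnr1,cn} are \emph{covariant}, that is, they commute with an action of the trace class operators. J. Crann \cite[Corollary 4.3]{crann} proved that covariance implies invariance.

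The closest earlier work is that of M. Alaghmandan, I. G. Todorov and L. Turowska \cite{att}. Let $\M=L^\infty(\G)$, with co-multiplication $\Gamma$. They constructed a weak* continuous map $\mathcal T$ with $\mathcal T((a\otimes b)\otimes(c\otimes d))=a\otimes bc\otimes d$, and proved \cite[Theorem 3.1]{att} that
\begin{equation}\label{eq_att}
\Phi_\chi(C_0(\hat\G))\subseteq L^\infty(\hat\G)\iff
\mathcal T\circ(\Gamma\otimes\Gamma_{\rm op})(\chi)\in\M\bar\otimes1\bar\otimes\M .
\end{equation}
This characterises the invariance of $L^\infty(\hat\G)$ under the additional assumption that $\Phi_\chi$ is normal \cite[Corollary 3.2]{att}.

Our first aim is to remove that assumption. We use the weak* continuous map $\mathcal S$ given by $\mathcal S((a\otimes b)\otimes(c\otimes d))=(a\otimes c)\otimes bd$, in which the factor $a\otimes c$ is kept in $\M\osh\M$, and set $\Delta=\mathcal S\circ(\Gamma\otimes\Gamma)$. The main result, Theorem \ref{th_main}, states that, for every $\G$ and every $\chi\in\M\osh\M$,
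\begin{equation}\label{eq_new}
\Phi_\chi(L^\infty(\hat\G))\subseteq L^\infty(\hat\G)\iff\Delta(\chi)\in(\M\osh\M)\bar\otimes1 .
\end{equation}
It also shows that $\|\Delta(\chi)\|$ is the completely bounded norm of the restriction of $\Phi_\chi$ to $L^\infty(\hat\G)$. Moreover, an invariant map is the sum of a covariant map and a map vanishing on $L^\infty(\hat\G)$.

Our second aim is to determine when these notions differ. Covariance implies (\ref{eq_new}), which implies (\ref{eq_att}). Theorem \ref{th_disc} shows that both implications are strict for \emph{every} non-discrete $\G$, and that both are equivalences for discrete $\G$. In particular, the converse of Crann's result holds only in the discrete case. The main step is the construction of a non-zero bimodule map that vanishes on all of $L^\infty(\hat\G)$. No regularity, amenability or countability assumption is needed.

Section \ref{s_gen} contains a general criterion, from which (\ref{eq_att}) can also be recovered. In Section \ref{s_qg} we prove (\ref{eq_new}), together with a quantitative version for amenable $\G$. Section \ref{s_disc} deals with discreteness. Sections \ref{s_coc} and \ref{s_com} treat the co-commutative and the commutative case; in the latter we show that the quantitative version fails for the free group.

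\medskip

We now fix notation. The symbols $\odot$ and $\bar\otimes$ stand for the algebraic and the weak* spatial tensor product. The slice maps are $L_f=f\otimes\id$ and $R_f=\id\otimes f$. We write $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$. The tensor flip is denoted by $\sigma$, and $\Gamma_{\rm op}=\sigma\circ\Gamma$. Our references for operator spaces are \cite{blm,er}.

\section{A criterion for invariance}\label{s_gen}

Let $\M\subseteq\B(H)$ be a von Neumann algebra and $\E=\M\osh\M$. The correspondence $\chi\mapsto\Phi_\chi$ is a complete isometry and a weak* homeomorphism from $\E$ onto the space of completely bounded $\M'$-bimodule maps on $\B(H)$, and $\Phi_{a\otimes b}(x)=axb$ \cite{ek}. The map $(a,b)\mapsto a\otimes b$ is separately weak* continuous, $\M\odot\M$ is weak* dense in $\E$, and $\osh$ is functorial for normal completely bounded maps \cite{er}.

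We regard $\E\bar\otimes\M$ as the weak* closure of $\E\odot\M$ in $\CB(\M_*,\E)$. There is a canonical isometric weak* homeomorphism
$$\CB(\M_*,\CB(\B(H)))\cong\CB(\B(H),\B(H)\bar\otimes\M).$$
Thus each $\theta\in\E\bar\otimes\M$ defines a map $\Psi_\theta:\B(H)\to\B(H)\bar\otimes\M$ with
$$R_\omega(\Psi_\theta(x))=\Phi_{R_\omega(\theta)}(x)\quad(\omega\in\M_*),\qquad\|\Psi_\theta\|_{\cb}=\|\theta\| .$$
Note that $\theta\in\E\bar\otimes1$ if and only if $\Psi_\theta$ takes values in $\B(H)\otimes1$, if and only if $R_\omega(\theta)=0$ whenever $\omega(1)=0$.

The next map is the shuffle map of \cite[Theorem 6.1]{er} followed by multiplication. We construct it directly, because we need its action on operators.

\begin{lemma}\label{l_S}
There is a unique weak* continuous linear map
$$\mathcal S:(\M\bar\otimes\M)\osh(\M\bar\otimes\M)\to\E\bar\otimes\M$$
such that $\mathcal S((a\otimes b)\otimes(c\otimes d))=(a\otimes c)\otimes bd$. It is contractive, and $\Psi_{\mathcal S(\tau)}(x)=\Phi_\tau(x\otimes1)$ for all $\tau$ and all $x\in\B(H)$.
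\end{lemma}

\begin{proof}
Put $\Psi(x)=\Phi_\tau(x\otimes1)$. Since $\Phi_\tau$ is an $\M'\odot\M'$-bimodule map, $\Psi(x)$ commutes with $1\otimes\M'$, and so belongs to $\B(H)\bar\otimes\M$. For the same reason, each $R_\omega\circ\Psi$ is an $\M'$-bimodule map. Hence $\Psi$ corresponds to an element $\mathcal S(\tau)$ of $\CB(\M_*,\E)$ of norm at most $\|\tau\|$. The map $\mathcal S$ is weak* continuous on bounded sets, and therefore weak* continuous.

The formula on elementary tensors follows from $(a\otimes b)(x\otimes1)(c\otimes d)=axc\otimes bd$. These tensors span a weak* dense subspace. This gives uniqueness, and shows that the range of $\mathcal S$ lies in $\E\bar\otimes\M$.
\end{proof}

Let $\N\subseteq\B(H)$ be a second von Neumann algebra. Fix a unitary $W\in\B(H)\bar\otimes\N$ such that $\Gamma(a)=W^*(1\otimes a)W$ belongs to $\M\bar\otimes\M$ for all $a\in\M$. Set
$$\Delta=\mathcal S\circ(\Gamma\otimes\Gamma):\E\to\E\bar\otimes\M,\qquad
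\gamma(x)=W(x\otimes1)W^*\in\B(H)\bar\otimes\N\quad(x\in\B(H)).$$

If $\Phi$ is a completely bounded map on $\B(H)$, normal or not, we let $\id\otimes\Phi$ act entrywise on operator matrices. Thus $L_f((\id\otimes\Phi)(X))=\Phi(L_f(X))$ for $X\in\B(H\otimes H)$ and $f\in\B(H)_*$. For fixed $X$, the map $\chi\mapsto(\id\otimes\Phi_\chi)(X)$ is weak* continuous. Indeed, this is clear when it is paired with an element of $\B(H)_*\odot\B(H)_*$, and such elements are norm dense in the predual.

\begin{lemma}\label{l_id}
If $\chi\in\E$ and $x\in\B(H)$, then
$$\Psi_{\Delta(\chi)}(x)=W^*\,(\id\otimes\Phi_\chi)(\gamma(x))\,W .$$
\end{lemma}

\begin{proof}
For $\chi=a\otimes b$, Lemma \ref{l_S} gives
\begin{equation}\label{eq_el}
\Psi_{\Delta(\chi)}(x)=\Gamma(a)(x\otimes1)\Gamma(b),
\end{equation}
which equals $W^*(1\otimes a)\gamma(x)(1\otimes b)W$. Both sides of the stated identity are linear and weak* continuous in $\chi$.
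\end{proof}

For a subset $\mathcal X\subseteq\B(H)$, let $\mathcal A(W,\mathcal X)\subseteq\N$ be the norm closed linear span of the operators $L_f(\gamma(x))$, where $f\in\B(H)_*$ and $x\in\mathcal X$.

\begin{theorem}\label{th_gen}
Let $\chi\in\E$ and $\mathcal X\subseteq\B(H)$. The following are equivalent:

(i) \ $\Phi_\chi(\mathcal A(W,\mathcal X))\subseteq\N$;

(ii) $\Psi_{\Delta(\chi)}(\mathcal X)\subseteq\B(H)\bar\otimes(\M\cap\N)$.
\end{theorem}

\begin{proof}
An operator on $H\otimes H$ lies in $\B(H)\bar\otimes\N$ precisely when all its slices under the maps $L_f$ lie in $\N$. So (i) says that $(\id\otimes\Phi_\chi)(\gamma(x))\in\B(H)\bar\otimes\N$ for $x\in\mathcal X$. By Lemma \ref{l_id}, and since $W\in\B(H)\bar\otimes\N$, this means that $\Psi_{\Delta(\chi)}(\mathcal X)\subseteq\B(H)\bar\otimes\N$. Finally, $\Psi_{\Delta(\chi)}$ always takes values in $\B(H)\bar\otimes\M$.
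\end{proof}

\section{Invariance for locally compact quantum groups}\label{s_qg}

Let $\G$ be a locally compact quantum group. From now on,
$$H=L^2(\G),\qquad\M=L^\infty(\G),\qquad\hM=L^\infty(\hat\G),\qquad\hA=C_0(\hat\G),$$
and $W$ and $V$ are the left and the right fundamental unitary. We use the following standard facts \cite{kv1,kv2,vv}.

\smallskip

(Q1) We have $W\in\M\bar\otimes\hM$, $V\in\hM'\bar\otimes\M$, $\M\cap\hM=\mathbb C1$, and
$$\Gamma(a)=W^*(1\otimes a)W=V(a\otimes1)V^*,\qquad a\in\M.$$
The map $\Gamma^r(y)=V(y\otimes1)V^*$, $y\in\B(H)$, satisfies $(\Gamma^r\otimes\id)\Gamma^r=(\id\otimes\Gamma)\Gamma^r$. Also, $\Gamma^r(y)=y\otimes1$ if and only if $y\in\hM$.

(Q2) The norm closure of $\{\lambda(f)=L_f(W):f\in\M_*\}$ is $\hA$, a weak* dense C*-subalgebra of $\hM$. The co-multiplication of $\hat\G$ is $\hat\Gamma=\sigma\circ\gamma|_{\hM}$. Each of $\hat\Gamma(\hA)(1\otimes\hA)$ and $\hat\Gamma(\hA)(\hA\otimes1)$ spans a dense subspace of $\hA\otimes_{\min}\hA$. In particular, the slices of $\hat\Gamma(c)$, $c\in\hA$, by normal functionals belong to $\hA$.

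(Q3) The span of $\M'\hM$ is weak* dense in $\B(H)$. The modular conjugation $\hat J$ of $\hM$ satisfies $\hat J\M\hat J=\M$ and $\hat J\hM\hat J=\hM'$.

(Q4) The quantum group $\G$ is discrete if and only if $1\in\hA$. In this case $\M$ is a product of matrix algebras, acting standardly on $H$.

\smallskip

We apply Section \ref{s_gen} with $\N=\hM$. By Lemma \ref{l_id}, $\Delta(\chi)=\chi\otimes1$ if and only if $(\id\otimes\Phi_\chi)\circ\gamma=\gamma\circ\Phi_\chi$. We then call $\chi$ and $\Phi_\chi$ \emph{covariant}. This is the left-handed version, for $\hat\G$, of the notion in \cite{cn,crann}.

\begin{theorem}\label{th_main}
Let $\G$ be a locally compact quantum group and $\chi\in\E=L^\infty(\G)\osh L^\infty(\G)$. Then
\begin{equation}\label{eq_norm}
\|\Delta(\chi)\|=\big\|\Phi_\chi|_{L^\infty(\hat\G)}\big\|_{\cb},
\end{equation}
and the following are equivalent:

(i) \ \ $\Phi_\chi(L^\infty(\hat\G))\subseteq L^\infty(\hat\G)$;

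(ii) \ $\Delta(\chi)\in\E\bar\otimes1$;

(iii) $\chi=\chi_0+\chi_1$, where $\chi_0$ is covariant and $\Phi_{\chi_1}$ vanishes on $L^\infty(\hat\G)$.

\noindent In this case $\Delta(\chi)=\chi_0\otimes1$. In particular, the decomposition in (iii) is unique and $\|\chi_0\|=\|\Phi_\chi|_{L^\infty(\hat\G)}\|_{\cb}$.
\end{theorem}

\begin{proof}
Let $x\in\hM$. Since $x\otimes1$ commutes with $V$, we have
$$\Gamma(a)(x\otimes1)\Gamma(b)=V(axb\otimes1)V^*,\qquad a,b\in\M.$$
By (\ref{eq_el}), linearity and weak* continuity in $\chi$,
\begin{equation}\label{eq_V}
\Psi_{\Delta(\chi)}(x)=\Gamma^r(\Phi_\chi(x)),\qquad x\in\hM,\ \chi\in\E .
\end{equation}
As $\Gamma^r$ is a complete isometry, $\|\Delta(\chi)\|\ge\|\Phi_\chi|_{\hM}\|_{\cb}$. The reverse inequality follows from Lemma \ref{l_id}, because $\gamma$ maps $\B(H)$ into $\B(H)\bar\otimes\hM$. This proves (\ref{eq_norm}).

(i)$\Rightarrow$(ii) Apply Theorem \ref{th_gen} with $\mathcal X=\B(H)$, and use $\M\cap\hM=\mathbb C1$.

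(ii)$\Rightarrow$(i), (iii) Write $\Delta(\chi)=\chi_0\otimes1$. Let $x\in\hM$, $y=\Phi_\chi(x)$ and $z=\Phi_{\chi_0}(x)$. By (\ref{eq_V}), $\Gamma^r(y)=z\otimes1$. Hence
$$\Gamma^r(z)\otimes1=(\Gamma^r\otimes\id)\Gamma^r(y)=(\id\otimes\Gamma)\Gamma^r(y)=z\otimes1\otimes1 .$$
Thus $\Gamma^r(z)=z\otimes1=\Gamma^r(y)$, and so $y=z\in\hM$. This proves (i), and shows that $\Phi_{\chi-\chi_0}$ vanishes on $\hM$. By (\ref{eq_norm}), $\Delta(\chi_0)=\Delta(\chi)=\chi_0\otimes1$, which gives (iii).

(iii)$\Rightarrow$(ii) By (\ref{eq_norm}), $\Delta(\chi_1)=0$. Hence $\Delta(\chi)=\chi_0\otimes1$, which also yields the last assertions.
\end{proof}

\begin{remark}\label{r_att}
Let $\kappa:\E\to\M\bar\otimes\M$ be the weak* continuous map that is the identity on elementary tensors. Comparing values on elementary tensors, we get
\begin{equation}\label{eq_TS}
\mathcal T\circ(\Gamma\otimes\Gamma_{\rm op})=(\id\otimes\sigma)\circ(\kappa\otimes\id)\circ\Delta .
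\end{equation}
Let $\mathcal K$ be the algebra of compact operators on $H$. We have $\kappa(\chi)=0$ precisely when $\Phi_\chi(\mathcal K)=0$. So the right hand side of (\ref{eq_att}) says that $\Psi_{\Delta(\chi)}(\mathcal K)\subseteq\B(H)\otimes1$. For rank one $x$ and vector functionals $f$, the operators $L_f(\gamma(x))$ are the products $\lambda(\omega_{\xi,\eta})\lambda(\omega_{\xi',\eta'})^*$. Hence $\mathcal A(W,\mathcal K)=\hA$, and (\ref{eq_att}) is the case $\mathcal X=\mathcal K$ of Theorem \ref{th_gen}.
\end{remark}

Condition (iii) below was obtained in \cite[Theorems 4.3 and 5.6]{att} for co-commutative and for commutative $\G$. In it, $\chi$ is identified with $\kappa(\chi)$.

\begin{corollary}
Let $\chi\in L^\infty(\G)\oeh L^\infty(\G)$. The following are equivalent:

(i) \ \ $\Phi_\chi(L^\infty(\hat\G))\subseteq L^\infty(\hat\G)$;

(ii) \ $\Delta(\chi)=\chi\otimes1$;

(iii) $\mathcal T\circ(\Gamma\otimes\Gamma_{\rm op})(\chi)=(\id\otimes\sigma)(\chi\otimes1)$.
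\end{corollary}

\begin{proof}
Assume (i). By Lemma \ref{l_id}, $\Psi_{\Delta(\chi)}=\Phi_{\chi_0}(\cdot)\otimes1$ is normal. Hence $\Phi_{\chi_1}$ is a normal $\M'$-bimodule map vanishing on $\hM$. It is zero by (Q3), and (ii) follows. By (\ref{eq_TS}), (ii) implies (iii). By (\ref{eq_att}) and normality, (iii) implies (i).
\end{proof}

We next ask whether a symbol that almost satisfies the criterion is close to one that satisfies it. Let
\begin{align*}
\alpha(\chi)&={\rm dist}(\Delta(\chi),\E\bar\otimes1),\\
\delta(\chi)&=\inf\big\{\|(\Phi_\chi-\Phi_{\chi'})|_{\hM}\|_{\cb}:\chi'\in\E,\ \Phi_{\chi'}(\hM)\subseteq\hM\big\}.
\end{align*}
Recall that $\G$ is \emph{amenable} if $\M$ has a state $m$ such that $m\circ L_\omega\circ\Gamma=\omega(1)m$ for all $\omega\in\M_*$. The averaging below is the one used in \cite{cn}.

\begin{proposition}\label{p_stab}
For every $\G$ we have $\alpha(\chi)\le\delta(\chi)$. If $\G$ is amenable, then $\delta(\chi)\le2\alpha(\chi)$.
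\end{proposition}

\begin{proof}
The first inequality is immediate from Theorem \ref{th_main}. For the second, take normal states $\omega_i$ converging weak* to $m$. Passing to a subnet, assume that $R_{\omega_i}(\Delta(\chi))$ converges weak* to some $\chi_0\in\E$.

Let $x\in\hM$, $y=\Phi_\chi(x)$ and $z=\Phi_{\chi_0}(x)$. By (\ref{eq_V}), $z=\lim R_{\omega_i}(\Gamma^r(y))$. For $\omega\in\M_*$, (Q1) and the invariance of $m$ give
$$R_\omega(\Gamma^r(z))=\lim R_{(\omega\otimes\omega_i)\circ\Gamma}(\Gamma^r(y))=\omega(1)z .$$
So $z\in\hM$, and $\Phi_{\chi_0}$ leaves $\hM$ invariant. By (\ref{eq_V}) again, $\Gamma^r(y-z)=\Psi_{\Delta(\chi)-\chi_0\otimes1}(x)$. Hence $\delta(\chi)\le\|\Delta(\chi)-\chi_0\otimes1\|$.

For any $\chi'\in\E$, slicing by $\omega_i$ gives $\|\chi_0-\chi'\|\le\|\Delta(\chi)-\chi'\otimes1\|$. The triangle inequality completes the proof.
\end{proof}

\section{The role of discreteness}\label{s_disc}

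In this section we decide when the summand $\chi_1$ in Theorem \ref{th_main} can be non-zero. The following observation will be used several times. If $\G$ is not discrete, then no element of $\hA$ is invertible, by (Q4). Hence
\begin{equation}\label{eq_small}
\inf\{\langle y\zeta,\zeta\rangle:\zeta\in H,\ \|\zeta\|=1\}=0\qquad\mbox{for every positive }y\in\hA .
\end{equation}

Call a bounded net $(u_\alpha)\subseteq\M$ \emph{escaping} if $cu_\alpha\to0$ strongly for every $c\in\hA$. An escaping net is weakly null, since $\hA H$ is dense in $H$.

Let $\psi$ be the right Haar weight and $\Lambda_\psi$ its GNS map. Recall that $R_\omega(V)\Lambda_\psi(a)=\Lambda_\psi(R_\omega(\Gamma(a)))$ whenever $\psi(a^*a)<\infty$. A vector $\zeta'$ is \emph{right bounded} if there is $b\in\B(H)$ with $b\Lambda_\psi(a)=a\zeta'$ for all such $a$. The right bounded vectors are dense in $H$.

\begin{lemma}\label{l_hs}
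Let $h\in\M$ be positive with $\psi(h^2)<\infty$, and let $(w_n)\subseteq\M$ be a bounded weak* null sequence. Then $(hw_n)$ is escaping.
\end{lemma}

\begin{proof}
Let $\zeta'$ and $b$ be as above, and let $\psi(a^*a)<\infty$. The formula for $R_\omega(V)$ shows that
$$\Gamma(a)(\zeta'\otimes\eta)=(b\otimes1)V(\Lambda_\psi(a)\otimes\eta),\qquad\eta\in H .$$
Let $\zeta,\xi\in H$ and $c=\lambda(\omega_{\zeta',\zeta})^*$. Then
\begin{align*}
\langle ca^*\xi,\eta\rangle&=\langle\zeta\otimes\xi,(1\otimes a)W(\zeta'\otimes\eta)\rangle\\
&=\langle W^*(\zeta\otimes\xi),\Gamma(a)(\zeta'\otimes\eta)\rangle=\langle\Xi,\Lambda_\psi(a)\otimes\eta\rangle,
\end{align*}
where $\Xi=V^*(b^*\otimes1)W^*(\zeta\otimes\xi)$ does not depend on $a$ or $\eta$. Thus $ca^*\xi=T\Lambda_\psi(a)$, where $T$ is the conjugate linear Hilbert--Schmidt operator associated with $\Xi$.

Take $a=w_n^*h$. The vectors $\Lambda_\psi(w_n^*h)=w_n^*\Lambda_\psi(h)$ are bounded and weakly null, so $\|chw_n\xi\|\to0$. The operators $c$ of the above form span a dense subspace of $\hA$.
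\end{proof}

\begin{lemma}\label{l_esc}
Suppose that $\G$ is not discrete, and let $\tau$ be a normal state on $\M$. There is an escaping net of contractions $(u_\alpha)$ such that $\tau(u_\alpha^*u_\alpha)\ge1/2$ for all $\alpha$.
\end{lemma}

\begin{proof}
We first show that, for each minimal projection $p\in\M$, there is an escaping net of operators $v$ with $v^*v=p$. Since finitely many elements $c_k\in\hA$ may be replaced by $(\sum c_k^*c_k)^{1/2}$, it suffices to do the following. Given a positive $c\in\hA$, vectors $\xi_1,\dots,\xi_n\in pH$ and $\varepsilon>0$, we must find $v\in\M$ with $v^*v=p$ and $\sum_l\|cv\xi_l\|^2<\varepsilon$.

By (Q2), $y=\sum_lL_{\omega_{\xi_l}}(\gamma(c^2))$ belongs to $\hA$. By (\ref{eq_small}), there is a unit vector $\zeta$ with $\langle y\zeta,\zeta\rangle<\varepsilon$. Fix an orthonormal basis $(\zeta_i)$ of $H$ and write $W^*(\xi\otimes\zeta)=\sum_ib_i\xi\otimes\zeta_i$. Then $b_i\in\M$, $\sum_ib_i^*b_i=1$, and
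$$\sum_i\sum_l\|cb_i\xi_l\|^2=\langle y\zeta,\zeta\rangle<\varepsilon .$$
By minimality, $pb_i^*b_ip=t_ip$, where $t_i\ge0$ and $\sum_it_i=1$. Hence $\sum_l\|cb_i\xi_l\|^2<\varepsilon t_i$ for some $i$, and $v=t_i^{-1/2}b_ip$ is as required.

Now let $z$ be the central projection for which $z\M$ is diffuse and $(1-z)\M$ is atomic. Choose a positive contraction $h\in z\M$ with $\psi(h^2)<\infty$, and mutually orthogonal minimal projections $p_1,\dots,p_N$, such that the contraction $k=h^2+p_1+\dots+p_N$ satisfies $\tau(k)\ge3/4$. A maximal abelian subalgebra of $z\M$ containing $h$ is diffuse. It therefore contains a weak* null sequence $(w_n)$ of unitaries of $z\M$. By Lemma \ref{l_hs}, $(hw_n)$ is escaping, and $(hw_n)^*(hw_n)=h^2$.

Choose $v_0$ from this sequence, and then choose $v_1,\dots,v_N$ successively from the nets attached to $p_1,\dots,p_N$. We have $v_0^*v_j=0$ for $j\ge1$. For $1\le i<j$, the operator $v_i^*v_j$ lies in $p_i\M p_j$, a space of dimension at most one. As escaping nets are weakly null, its norm can be made arbitrarily small. So $u=v_0+\dots+v_N$ can be chosen with $\|u^*u-k\|\le1/8$, and with $\|cu\xi\|$ arbitrarily small for finitely many given $c\in\hA$ and $\xi\in H$. The operators $(8/9)^{1/2}u$ form the required net.
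\end{proof}

Let $Q$ be the weak* compact set of positive functionals on $\hA$ of norm at most one. The next lemma allows us to work with sequences even when $\hA$ is not separable.

\begin{lemma}\label{l_seq}
There is a bounded map $\vartheta:Q\to H$, continuous from the weak* to the weak topology, such that $\vartheta(\nu)=0$ if and only if $\nu=0$.
\end{lemma}

\begin{proof}
Let $\hat\varphi$ be the left Haar weight of $\hat\G$, with GNS map $\hat\Lambda$. The space $\mathcal D=\{y\in\hA:\hat\varphi(y^*y)<\infty\}$ is dense in $\hA$, and $\hat\Lambda(\mathcal D)$ is dense in $H$. Let $\mu$ be the state of a unit vector that is right bounded for $\hat\varphi$, so that $\mu\le C\hat\varphi$ for some $C>0$.

The unital completely positive map $P=R_\mu\circ\hat\Gamma$ sends $\hA$ into $\hA$. By the Schwarz inequality and left invariance,
$$\|P(y)\|^2\le\|P(y^*y)\|\le C\hat\varphi(y^*y),\qquad y\in\mathcal D.$$
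So the equation $\nu(P(y))=\langle\hat\Lambda(y),\vartheta(\nu)\rangle$, $y\in\mathcal D$, defines a vector $\vartheta(\nu)$ of norm at most $C^{1/2}$. It depends continuously on $\nu$, and vanishes if and only if $\nu\circ P=0$ on $\hA$. By (Q2), $\hat\Gamma$ is non-degenerate as a map into the multiplier algebra of $\hA\otimes_{\min}\hA$. Therefore $\nu\circ P=(\nu\otimes\mu)\circ\hat\Gamma$ has norm $\|\nu\|$.
\end{proof}

For the circle group, the following construction amounts to shifting an operator on $\ell^2(\mathbb Z)$ by two different large amounts on the left and on the right. It is reminiscent of the non-uniqueness of conditional expectations onto a diffuse masa, found by R. V. Kadison and I. M. Singer \cite{ks}.

\begin{proposition}\label{p_van}
If $\G$ is not discrete, there is a non-zero completely bounded $\M'$-bimodule map on $\B(H)$ that vanishes on $\hM$.
\end{proposition}

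\begin{proof}
It is enough to find such a map $\Phi$ that vanishes on $\hM'$ instead. By (Q3), we may then pass to the map $x\mapsto\hat J\Phi(\hat Jx\hat J)\hat J$.

Fix a unit vector $\xi_0$ and put $\varepsilon=1/256$. For a unit vector $\zeta$ and a contraction $u\in\M$, define a normal state $\tau_\zeta$ on $\B(H)$, a vector $\Omega_{\zeta,u}$ and a functional $\nu_{\zeta,u}\in Q$ by
\begin{gather*}
\tau_\zeta(x)=\omega_{W(\xi_0\otimes\zeta)}(x\otimes1),\\
\Omega_{\zeta,u}=W^*(u\otimes1)W(\xi_0\otimes\zeta),\qquad\nu_{\zeta,u}(c)=\omega_{\Omega_{\zeta,u}}(c\otimes1).
\end{gather*}
We claim that there are unit vectors $\zeta_j$, contractions $u_j\in\M$ and mutually orthogonal finite rank projections $P_j$, $j\in\mathbb N$, with the following properties. Here $\tau_j$, $\Omega_j$ and $\nu_j$ denote the objects attached to $\zeta_j$ and $u_j$.

(a) $\tau_j(u_j^*u_j)\ge1/2$;

(b) $\tau_j(1-P_j)\le\varepsilon$ and $\tau_j(u_j^*(1-P_j)u_j)\le\varepsilon$;

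(c) $|\langle\vartheta(\nu_j),\vartheta(\nu_i)\rangle|\le1/j$ whenever $i<j$.

Suppose that the choices have been made for $i<j$. Let $P=\sum_{i<j}P_i$, and let $(\eta_l)$ be an orthonormal basis of $PH$. Since $\tau_\zeta(P)=\sum_l\|\lambda(\omega_{\xi_0,\eta_l})\zeta\|^2$, (\ref{eq_small}) provides a unit vector $\zeta_j$ with $\tau_j(P)<\varepsilon/2$.

Let $(u_\alpha)$ be the net given by Lemma \ref{l_esc} for $\tau_j|_\M$. It is weakly null, so $\tau_j(u_\alpha^*Pu_\alpha)\to0$. If $c,c'\in\hA$, then $\gamma(c)(1\otimes c')\in\hA\otimes_{\min}\hA$, and hence $\gamma(c)(u_\alpha\otimes1)(1\otimes c')\to0$ strongly. It follows that $\gamma(c)(u_\alpha\otimes1)\to0$ strongly, and so
$$\nu_{\zeta_j,u_\alpha}(c^*c)=\|\gamma(c)(u_\alpha\otimes1)W(\xi_0\otimes\zeta_j)\|^2\to0 .$$
Thus $\vartheta(\nu_{\zeta_j,u_\alpha})\to0$ weakly. We can therefore choose $u_j=u_\alpha$ so that (a) and (c) hold and $\tau_j(u_j^*Pu_j)<\varepsilon/2$. As $\tau_j$ is normal, a sufficiently large finite rank projection $P_j\le1-P$ satisfies (b). The claim is proved.

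By (c), the bounded sequence $(\vartheta(\nu_j))$ is weakly null. By Lemma \ref{l_seq}, zero is the only weak* cluster point of $(\nu_j)$. Hence
\begin{equation}\label{eq_Om}
\|(c\otimes1)\Omega_j\|\to0,\qquad c\in\hA .
\end{equation}
Define completely contractive $\M'$-bimodule maps by
$$\Phi_j(x)=R_{\omega_{\zeta_j}}(W^*(xu_j\otimes1)W),\qquad x\in\B(H).$$
Let $p\in\M$ be the projection onto $\overline{\M'\xi_0}$. Set $\Phi(x)=\lim_j\Phi_j(x)p$, where the weak* limit is taken along a free ultrafilter. Then $\Phi$ is a completely contractive $\M'$-bimodule map.

We show that $\Phi\ne0$. By (b) and the Cauchy--Schwarz inequality,
$$|\tau_j(xu_j)-\tau_j(P_jxP_ju_j)|\le2\sqrt\varepsilon=1/8$$
for every contraction $x$. Apply this to $u_j^*$ and to the contraction $x_0=\sum_iP_iu_i^*P_i$, which have the same compression by $P_j$. Together with (a), this gives ${\rm Re}\,\tau_j(x_0u_j)\ge1/4$. Since $\langle\Phi_j(x_0)\xi_0,\xi_0\rangle=\tau_j(x_0u_j)$, we have $\Phi(x_0)\ne0$.

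It remains to show that $\Phi(\hM')=0$. Let $\hat V\in\M'\bar\otimes\hM$ be the right fundamental unitary of $\hat\G$. The operators $a'=R_\omega(\hat V^*)$, $\omega\in\hM_*$, form a weak* dense subspace of $\M'$. For $c\in\hA$ we have $ca'=R_\omega(\hat V^*\hat\Gamma(c))$. Approximating $\omega$ by functionals $\omega(\,\cdot\,c')$ with $c'\in\hA$ and using (Q2), we see that $ca'$ lies in the norm closed span of $\M'\hA$. By (\ref{eq_Om}), $\|(ca'\otimes1)\Omega_j\|\to0$.

Let $x\in\hM'$ and $X=W^*(x\otimes1)W$. Since $\gamma(c)\in\hM\bar\otimes\hM$ commutes with $x\otimes1$, the operator $X$ commutes with $c\otimes1$. Also, $a'\otimes1$ commutes with $W^*(u_j\otimes1)W$. Hence, for $\eta\in H$,
$$\langle\Phi_j(x)a'\xi_0,c^*\eta\rangle=\langle X(ca'\otimes1)\Omega_j,\eta\otimes\zeta_j\rangle\to0 .$$
The vectors $a'\xi_0$ are dense in $pH$, and the vectors $c^*\eta$ are dense in $H$. So $\Phi(x)=0$.
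\end{proof}

Characterisations of discreteness by automatic normality, as in (v) below, go back to \cite{hnr2}. The new conditions are (ii), (iii) and (iv).

\begin{theorem}\label{th_disc}
Let $\G$ be a locally compact quantum group. The following are equivalent:

(i) \ \ $\G$ is discrete;

(ii) \ if $\chi\in\E$ and $\Phi_\chi(C_0(\hat\G))\subseteq L^\infty(\hat\G)$, then $\Phi_\chi(L^\infty(\hat\G))\subseteq L^\infty(\hat\G)$;

(iii) if $\chi\in\E$ and $\Phi_\chi(L^\infty(\hat\G))\subseteq L^\infty(\hat\G)$, then $\chi$ is covariant;

(iv) \ $\Delta$ is injective;

(v) \ \ $\Phi_\chi$ is normal for every $\chi\in\E$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(v) By (Q4), there is a net of finite rank central projections $z\in\M$ increasing to $1$. The maps $x\mapsto z\Phi_\chi(x)z=\Phi_\chi(zxz)$ are normal. Hence each functional $\omega_{\xi,\eta}\circ\Phi_\chi$ is a norm limit of normal functionals.

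(v)$\Rightarrow$(ii) holds because $\hA$ is weak* dense in $\hM$.

(v)$\Rightarrow$(iv) follows from (\ref{eq_norm}) and (Q3).

(iii)$\Leftrightarrow$(iv) follows from Theorem \ref{th_main}.

(iv)$\Rightarrow$(i) follows from (\ref{eq_norm}) and Proposition \ref{p_van}.

(ii)$\Rightarrow$(i) Suppose that $\G$ is not discrete. By (\ref{eq_small}), there is a net of unit vectors $\zeta_\alpha$ such that $c\zeta_\alpha\to0$ for all $c\in\hA$. Let $\Theta$ be a point-weak* cluster point of the unital completely positive $\M'$-bimodule maps $R_{\omega_{\zeta_\alpha}}\circ\gamma$; this is a map of the type considered in \cite{hnr1}. By (Q2), $\Theta(\hA)=0$. Choose $a\in\M\setminus\mathbb C1$. The $\M'$-bimodule map $x\mapsto a\Theta(x)$ vanishes on $\hA$, but sends $1$ to $a\notin\hM$.
\end{proof}

\section{The co-commutative case}\label{s_coc}

Let $G$ be a locally compact group with neutral element $e$, and let $\M=\vn(G)$. Then $\hM=L^\infty(G)$, $\M_*$ is the Fourier algebra $A(G)$, and $\Gamma(\lambda_s)=\lambda_s\otimes\lambda_s$. As in \cite{att}, we regard an element $u$ of the predual $A_{\rm eh}(G)=A(G)\oeh A(G)$ of $\E$ as the function $u(s,t)=\langle\lambda_s\otimes\lambda_t,u\rangle$. Let $\pi(u)$ be the closure of the set $\{st:u(s,t)\ne0\}$.

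By \cite[Corollary 4.1 and Theorem 4.3]{att}, $\Phi_\chi(C_0(G))\subseteq L^\infty(G)$ if and only if $\chi$ annihilates the compactly supported functions $u\in A(G)\otimes_{\rm h}A(G)$ with $e\notin\pi(u)$. Invariance and covariance correspond to two larger classes of test functions.

\begin{theorem}
Let $\chi\in\vn(G)\osh\vn(G)$.

(i) \ $\Phi_\chi(L^\infty(G))\subseteq L^\infty(G)$ if and only if $\langle\chi,u\rangle=0$ for every $u\in A_{\rm eh}(G)$ such that $\pi(u)$ is compact and $e\notin\pi(u)$.

(ii) $\chi$ is covariant if and only if $\langle\chi,u\rangle=0$ for every $u\in A_{\rm eh}(G)$ such that $e\notin\pi(u)$.
\end{theorem}

\begin{proof}
For $u\in A_{\rm eh}(G)$ and $\omega\in A(G)$, define $u\star\omega\in A_{\rm eh}(G)$ by
$$\langle\chi',u\star\omega\rangle=\langle R_\omega(\Delta(\chi')),u\rangle,\qquad\chi'\in\E.$$
Then $\|u\star\omega\|\le\|u\|\|\omega\|$. Since $\Delta(\lambda_s\otimes\lambda_t)=(\lambda_s\otimes\lambda_t)\otimes\lambda_{st}$, we have $(u\star\omega)(s,t)=u(s,t)\omega(st)$.

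(i) By Theorem \ref{th_main}, invariance means that $\langle\chi,u\star\omega\rangle=0$ whenever $\omega(e)=0$. If $\pi(u)$ is compact and omits $e$, choose $\omega$ equal to $1$ on $\pi(u)$ and to $0$ at $e$. Then $u=u\star\omega$, which proves necessity. Conversely, $\{e\}$ is a set of synthesis \cite{eymard}. So each $\omega$ with $\omega(e)=0$ is a limit of functions $\omega_n\in A(G)$ whose supports are compact and omit $e$. Since $\pi(u\star\omega_n)$ is contained in the support of $\omega_n$, sufficiency follows.

(ii) Covariance means that $\langle\chi,u\star\omega\rangle=\omega(e)\langle\chi,u\rangle$ for all $u$ and $\omega$. If $e\notin\pi(u)$, choose $\omega$ vanishing on $\pi(u)$ with $\omega(e)=1$. Then $u\star\omega=0$, and so $\langle\chi,u\rangle=0$. Conversely, the proof of (i) gives the required identity when $\omega(e)=0$. It also holds when $\omega=1$ near $e$, because then $e\notin\pi(u\star\omega-u)$. These two kinds of functions span $A(G)$.
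\end{proof}

By Theorem \ref{th_disc}, the three annihilation conditions are pairwise inequivalent for every non-compact $G$. Co-commutative quantum groups are amenable, so Proposition \ref{p_stab} applies to every $G$.

\section{The commutative case}\label{s_com}

Now let $\M=L^\infty(G)$, so that $\hM=\vn(G)$, and let $\rho$ be the right regular representation of $G$. For $\chi\in\E$ and $r\in G$, define $\chi_r\in\E$ by $\Phi_{\chi_r}(x)=\rho_r\Phi_\chi(\rho_r^*x\rho_r)\rho_r^*$. Since $\vn(G)=\rho(G)'$, (\ref{eq_norm}) shows that $\Phi_\chi$ leaves $\vn(G)$ invariant if and only if $\Delta(\chi_r)=\Delta(\chi)$ for all $r\in G$.

Suppose that $G$ is discrete. Then $\E$ is the space of Schur multipliers on $G\times G$. The norm $\|\chi\|$ is the least value of $\sup_s\|\eta(s)\|\sup_t\|\xi(t)\|$ over all Hilbert space factorisations $\chi(s,t)=\langle\xi(t),\eta(s)\rangle$ \cite{pisier}. We have $\chi_r(s,t)=\chi(sr,tr)$ and $\Delta(\chi)=(\chi_r)_{r\in G}$. Hence $\alpha(\chi)\le\sup_r\|\chi_r-\chi\|$, while $\delta(\chi)$ is the distance from $\chi$ to the Schur multipliers of the form $\varphi(st^{-1})$.

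The next result shows that amenability cannot be omitted from Proposition \ref{p_stab}, whatever constant replaces $2$. The use of ancestors in a tree follows \cite{hss}.

\begin{theorem}
Let $G$ be the free group on two generators. For each $N\ge2$, there is a Schur multiplier $\chi$ on $G\times G$ such that
$$\sup_{r\in G}\|\chi_r-\chi\|\le2\sqrt N\qquad\mbox{and}\qquad\delta(\chi)\ge(N-1)/4 .$$
\end{theorem}

\begin{proof}
View $G$ as a tree with metric $d(s,t)=|st^{-1}|$, where $|\cdot|$ is the word length. For $o\in G$, let $\chi^o(s,t)=(-1)^m$ if $d(s,o)=d(t,o)$ and $d(s,t)=2m$ with $1\le m\le N$. Let $\chi^o(s,t)=0$ otherwise. This kernel is a linear combination of indicator functions of equivalence relations, and so is a Schur multiplier. Put $\chi=\chi^e$; then $\chi_r=\chi^{r^{-1}}$.

Fix $o,o'\in G$. Let $i(s)$ be the point of the geodesic $[o,o']$ nearest to $s$, and let $k(s)=d(s,i(s))$. If $i(s)=i(t)$, then $\chi^o(s,t)=\chi^{o'}(s,t)$. If $d(s,o)=d(t,o)$, then $i(s)\ne i(t)$ precisely when $k(s)\ne k(t)$, and in that case $d(s,t)=2\max(k(s),k(t))$. The same holds for $o'$. It follows that $\chi^o-\chi^{o'}=\beta^o-\beta^{o'}$, where
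$$\beta^o(s,t)=1_{\{d(s,o)=d(t,o)\}}\,g(k(s),k(t)),$$
and $\beta^{o'}$ is defined likewise. Here $g(k,l)=(-1)^{\max(k,l)}$ if $k\ne l$ and $\max(k,l)\le N$, and $g(k,l)=0$ otherwise. The rows of $g$ have $\ell^2$-norm at most $\sqrt N$. Hence $\beta^o$ and $\beta^{o'}$ have norm at most $\sqrt N$, which proves the first estimate.

Let $S_R=\{s:|s|=R\}$, and let $\xi$ be its normalised indicator function. For $1\le m<R$, let $\mu_{R,m}$ be the uniform probability measure on the pairs $(s,t)\in S_R\times S_R$ with $d(s,t)=2m$. The matrices $E_m(s,t)=3^{-m}1_{\{d(s,t)\le2m\}}$, $0\le m<R$, are decreasing projections on $\ell^2(S_R)$. For every Schur multiplier $\chi'$,
$$\int\chi'\,d\mu_{R,m}=\tfrac12\langle\Phi_{\chi'}(3E_m-E_{m-1})\xi,\xi\rangle .$$
An alternating sum of decreasing projections is a contraction. Hence
\begin{equation}\label{eq_alt}
\Big|\sum_{m=a}^b(-1)^m\int\chi'\,d\mu_{R,m}\Big|\le2\|\chi'\|,\qquad1\le a\le b<R .
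\end{equation}

Take $R=N+1$. For $2\le m\le N$, let $\mu_m'$ be the uniform probability measure on the pairs $(s,t)\in S_{R+1}\times S_{R-1}$ with $d(s,t)=2m$. Let $\chi''(s',t)$, for $s',t\in S_{R-1}$, be the average of $\chi'(s,t)$ over the nine descendants $s\in S_{R+1}$ of $s'$. Then $\|\chi''\|\le\|\chi'\|$ and $\int\chi'\,d\mu_m'=\int\chi''\,d\mu_{R-1,m-1}$. By (\ref{eq_alt}), the functional
$$F(\chi')=\sum_{m=2}^N(-1)^m\int\chi'\,d(\mu_{R,m}-\mu_m')$$
has norm at most $4$.

A pair in the support of $\mu_{R,m}$ or of $\mu_m'$ has the form $(aw,bw)$, where $|w|=R-m$, the words $a$ and $b$ are non-empty and of prescribed lengths, and $aw$, $bw$ and $ab^{-1}$ are reduced. Each reduced word $ab^{-1}$ of length $2m$ arises from exactly $2\cdot3^{R-m-1}$ choices of $w$. So the map $(s,t)\mapsto st^{-1}$ sends both measures to the uniform measure on $S_{2m}$. Thus $F$ annihilates every Schur multiplier of the form $\varphi(st^{-1})$. Since $F(\chi)=N-1$, the second estimate follows.
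\end{proof}

We do not know whether an estimate $\delta\le C\alpha$ forces amenability, even for discrete groups.

\end{document}
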